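\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\title{\boldmath Exact holographic stress tensor of radiating flat spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We carry out holographic renormalisation of vacuum gravity in $d+2$ dimensions, sliced by asymptotically AdS hyperboloids. We treat every $d\geq2$, include gravitational radiation, and make no expansion in the cut-off $L$ on Milne time. The nonlinear Einstein equations are solved exactly in Milne time, to the radial order that the dictionary requires. Local counterterms then give a finite stress tensor with just two terms, one growing as $L^d$ and a traceless one growing as $\log L$. The Weyl anomaly is that of AdS/CFT with an imaginary coefficient, and radiation does not correct it at any order in $1/L$. In four dimensions with smooth null infinity the stress tensor is $c\,(q_{ij}+N_{ij})/24\pi$, where $q_{ij}$ is the round metric and $N_{ij}$ the Bondi news. It is conserved precisely when the news vanishes on the celestial sphere. The $1/L$ corrections found previously are shown to come from reparametrisations of Milne time.}

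\begin{document}
\maketitle
\flushbottom

\section{Introduction}

The interior of a light cone in Minkowski space is a family of Euclidean AdS spaces sharing one boundary sphere. Starting with \cite{dBS}, this fact has been used to bring the methods of AdS/CFT to flat space, and holographic renormalisation in this slicing is now available for scalar and spinor fields on a fixed background \cite{HT,AB}. For gravity, an imaginary and divergent central charge was proposed in \cite{CFS,PV}. Ogawa, Takayanagi, Tsuda and Waki \cite{OTTW} computed it from the action of the part of empty Minkowski space between two hyperboloids; see also \cite{FM}.

The closest earlier work is that of Hao \cite{Hao}, who let the slices depend on the Milne time $\tau$ and renormalised the four-dimensional action on $\tau\leq L$ to first subleading order in $1/L$. He found a stress tensor that is not conserved, and the central charge
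\begin{equation}
c=\frac{3iL^2}{4G_N}+\frac{3iML(\alpha-2)}{2G_N}+\cdots, \label{haoc}
\end{equation}
where $M$ and $\alpha$ are constants in the metric. The higher orders were left open, and the trace had the form required of a CFT only on a restricted set of solutions. Moreover, as we shall see, the ansatz of \cite{Hao} has neither shear nor news on the celestial sphere.

In this paper we remove these restrictions in every dimension. We consider Ricci-flat metrics
\begin{equation}
ds^2=-d\tau^2+\tau^2\hat G_{ab}(\tau,y)\,dy^ady^b,\qquad \hat G=\hat G^0(y)+h(\tau,y), \label{metric}
\end{equation}
on $0<L_0\leq\tau\leq L$. Here $\hat G^0$ is an asymptotically AdS Einstein metric with boundary metric $q_{ij}$, and $h$ falls off at the boundary like a gravitational wave. Section \ref{gauge} solves the Einstein equations in this class and shows that it contains the radiating spacetimes of Bondi and Sachs. Section \ref{dictionary} constructs local counterterms and derives our main result,
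\begin{equation}
\langle T_{ij}\rangle=\frac{i(L^d-L_0^d)}{d}\,T^{\rm AdS}_{ij}+\frac{i}{16\pi G_N}\Big[(L^d-L_0^d)\,t_{ij}+d\,\log\frac{L}{L_0}\;D_{ij}\Big]. \label{main}
\end{equation}
Here $T^{\rm AdS}_{ij}$ is the AdS/CFT stress tensor of $\hat G^0$, while $t_{ij}$ and $D_{ij}$ are traceless coefficients in $h$. This formula has no corrections in $1/L$ or in the amplitude of the radiation. Its trace is a multiple of the anomaly $\mathcal A[q]$ of Henningson and Skenderis \cite{HS},
\begin{equation}
\langle T^i{}_i\rangle=\frac{i(L^d-L_0^d)}{d}\,\mathcal A[q]. \label{anomaly}
\end{equation}
This depends on a cancellation. The square of the shear has the right dimension to appear in the anomaly, but the counterterm forced by finiteness removes it. We obtain \eqref{anomaly} a second time from the Weyl variation of the full on-shell action.

For $d=2$, on any cut of a smooth null infinity, \eqref{main} becomes
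\begin{equation}
\langle T_{ij}\rangle=\frac{c}{24\pi}\,(q_{ij}+N_{ij}),\qquad c=\frac{3i(L^2-L_0^2)}{4G_N}, \label{main2}
\end{equation}
with $N_{ij}$ the Bondi news. The value of $c$ is the one found for empty space in \cite{OTTW}. What is new is that it is exact for all of these spacetimes. We also show that $M$ and $\alpha$ in \eqref{haoc} describe the choice of time coordinate, and that the dependence on $\alpha$ cancels once the new counterterm is included.

It is known that the news transforms like a two-dimensional stress tensor \cite{BT,NS}, and superrotation modes were related to the AdS$_3$ stress tensor in \cite{CFS,Ball}. A different dictionary, with a Carrollian stress tensor on the whole of null infinity, has been developed for three and four bulk dimensions in \cite{HHNO}.

\section{Fefferman Graham Gauge}\label{gauge}

Let $y=(z,x^i)$, where $x^i$ are coordinates on a closed manifold of dimension $d\geq2$. The radial coordinate of \cite{Hao} is $\rho=z^{-2}$. In our convention spheres have positive curvature, which is opposite to \cite{Hao}. The background obeys $R_{ab}[\hat G^0]=-d\,\hat G^0_{ab}$ and has the form \cite{FG,dHSS}
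\begin{equation}
\hat G^0=\frac{dz^2+g_{ij}dx^idx^j}{z^2},\qquad g=q+z^2g^{(2)}+\cdots+z^dg^{(d)}+z^d\log z\;\tilde g+\cdots, \label{FG}
\end{equation}
in which the coefficients below order $z^d$ are local functions of $q$.

Components are taken in the coframe $e^0=dz/z$, $e^i=dx^i/z$, so that each $x$-derivative comes with a factor of $z$. We write $O(z^{n+})$ for a quantity which is $O(z^{n+\delta})$ for some $\delta>0$, together with all its derivatives by $z\partial_z$, $\partial_\tau$ and $\partial_i$. Our definition of asymptotic flatness is that, for $\tau$ in a neighbourhood of $[L_0,L]$,
\begin{equation}
h=\Big(\frac z\tau\Big)^{d/2}C_{ij}(x)\,e^ie^j+\sum_{d/2<n\leq d}z^n\,h_n(\tau,x)+O(z^{d+}),\qquad q^{ij}C_{ij}=0. \label{falloff}
\end{equation}
The exponents lie in $\mathbb Z$ for even $d$ and in $\frac12\mathbb Z$ for odd $d$, and $I$ denotes the set of such exponents in $[d/2,d)$. The $h_n$ are arbitrary smooth functions of $\tau$ and $x$. We decompose them as
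\begin{equation}
h_n=a\,e^0e^0+2v_i\,e^0e^i+(f\,q_{ij}+w_{ij})\,e^ie^j,\qquad q^{ij}w_{ij}=0. \label{comp}
\end{equation}
Since $h=O(z^{d/2})$, every expression below is linear in $h$ up to $O(z^{d+})$, except for terms of order $z^d$ that are algebraic and quadratic in $C$.

\subsection{Asymptotic Symmetries}

As in the analysis of Beig and Schmidt \cite{BS}, the gauge \eqref{metric} is preserved to first order around $h=0$ by
\begin{equation}
\xi=\omega(y)\,\partial_\tau+\Big(\zeta^a(y)-\frac1\tau\hat\nabla^a\omega\Big)\partial_a,\qquad
\delta h_{ab}=2\hat\nabla_{(a}\zeta_{b)}+\frac2\tau\big(\omega\,\hat G^0_{ab}-\hat\nabla_a\hat\nabla_b\omega\big). \label{xi}
\end{equation}
Take $\omega=z^n\omega_n(x)$ and $\zeta=z^{n+1}(\zeta_0(x)\partial_z+\zeta^i(x)\partial_i)$. Then $\delta h$ starts at order $z^n$, with $w_{ij}=0$ and
\begin{equation}
f=-2\zeta_0+\frac{2(n+1)\omega_n}{\tau},\qquad a=2n\zeta_0-\frac{2(n^2-1)\omega_n}{\tau},\qquad v_i=(n+1)q_{ij}\zeta^j. \label{gaugemodes}
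\end{equation}
For $n>d/2$, terms quadratic in $\xi$ or bilinear in $\xi$ and $h$ are $O(z^{d+})$. The finite transformation therefore acts by \eqref{xi} to the order we need. An error $O(z^{d+})$ in $G_{\tau\mu}$ is removed by passing to Gaussian coordinates based on one slice. This changes $h$ only by $O(z^{d+})$, because the range of $\tau$ is compact.

\subsection{Equation of Motion}

Put $\theta=\tau\partial_\tau$ and $B=\frac12\hat G^{-1}\theta\hat G$, so that the slices have shape operator $(1+B)/\tau$. In matrix notation the $ab$, $\tau\tau$ and $\tau a$ components of $R_{\mu\nu}=0$ are
\begin{equation}
\begin{gathered}
(\theta+d)B+(\tr B)(1+B)+{\rm Ric}[\hat G]+d=0,\\
(\theta+1)\tr B+\tr B^2=0,\qquad \hat\nabla_bB^b{}_a-\hat\nabla_a\tr B=0.
\end{gathered}\label{einstein}
\end{equation}
Let $\mathcal E$ be the linearisation of $R_{ab}+d\,\hat G_{ab}$ at $\hat G^0$. The linear part of \eqref{einstein} is
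\begin{equation}
\begin{gathered}
\theta(\theta+d)h+(\theta\tr h)\,\hat G^0+2\mathcal E(h)=0,\\
\theta(\theta+1)\tr h=0,\qquad \theta(\dv h-\hat\nabla\tr h)=0.
\end{gathered}\label{linear}
\end{equation}
Acting on a term $H=z^nh_n$, these operators have the following coefficients at order $z^n$, computed in appendix \ref{leading}:
\begin{equation}
\begin{gathered}
\tr H\to a+d\,f,\qquad (\dv H)_0\to(n-d)a+d\,f,\qquad (\dv H)_i\to(n-d-1)v_i,\\
2\mathcal E(H)_{ij}\to n(d-n)\,w_{ij}+(2d-n)(a+nf)\,q_{ij}.
\end{gathered}\label{indicial}
\end{equation}
For $n\leq d$ the first line is an invertible map on $(a,f,v)$.

\subsubsection{Linear Modes}

Fix $\Delta\in I$ and set $\mu_\Delta=\Delta(d-\Delta)$. For each traceless $O_{ij}(x)$ there is a $\tau$-independent expansion $H_\Delta[O]=z^\Delta O_{ij}e^ie^j+\cdots$, unique through order $z^d$, such that
\begin{equation}
\tr H_\Delta,\qquad \dv H_\Delta,\qquad F\equiv2\mathcal E(H_\Delta)-\mu_\Delta H_\Delta\qquad\text{are all }O(z^{d+}). \label{modes}
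\end{equation}
To construct it, note that the trace and divergence conditions fix $a,f,v$ at each order $\Delta<n\leq d$. The traceless part of $F_{ij}=0$ then fixes $w$, since $n(d-n)\neq\mu_\Delta$. The other components of $F$ vanish automatically. Indeed,
\begin{equation}
\tr\mathcal E(H)=\dv\dv H-\hat\nabla^2\tr H+d\tr H,\qquad \dv\mathcal E(H)=\tfrac12\hat\nabla\tr\mathcal E(H),
\end{equation}
so $\tr F$ and $\dv F$ are $O(z^{d+})$. A first nonzero coefficient of $F$ at an order $n\leq d$ would then have $a=f=v=0$ by \eqref{indicial}, and $w=0$ by construction, which is impossible.

The coefficient of $z^{\Delta+j}$ in $H_\Delta[O]$ is a covariant operator built from $q$, with $j$ derivatives in total, acting on $O$. The nonlocal coefficient $g^{(d)}$ does not enter because $j\leq d-\Delta<d$. On both $\tau^{-\Delta}$ and $\tau^{\Delta-d}$ we have $\theta(\theta+d)=-\mu_\Delta$. Hence $\tau^{-\Delta}H_\Delta$ and $\tau^{\Delta-d}H_\Delta$ solve \eqref{linear} up to $O(z^{d+})$.

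\subsubsection{Nonlinear Solution}

The terms quadratic in $C$ contain no $x$-derivatives, so they can be computed for flat $q$ and constant coefficients. With $V=\tau/z$ and $U=\tau z/2$, the plane wave
\begin{equation}
ds^2=-2\,dU\,dV+V^2\,\mathsf g_{ij}(V)\,dx^idx^j,\qquad \mathsf g=\exp\big[V^{-d/2}C+V^{-d}(D+\phi)\big], \label{wave}
\end{equation}
is of the form \eqref{metric}, \eqref{falloff}. Here $D$ is traceless and $\phi$ is a scalar. The tangential block of $B$ is
\begin{equation}
b=-\frac d4V^{-d/2}C-\frac d2V^{-d}(D+\phi)+O(z^{d+}), \label{waveb}
\end{equation}
and the other components vanish. The only Ricci component of \eqref{wave} is $R_{VV}=-V^{-2}[(\theta+1)\tr b+\tr b^2]$. It vanishes to the required order if and only if
\begin{equation}
\phi=-\frac{\tr C^2}{8(d-1)}. \label{phi}
\end{equation}
Thus, for arbitrary $q$ and $C(x)$, the tensor $h^\sharp=\tau^{-d/2}H_{d/2}[C]+(z/\tau)^d(\frac12C^2+\phi\,q)_{ij}e^ie^j$ solves the nonlinear equations \eqref{einstein} up to $O(z^{d+})$.

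Now let $h$ be any solution obeying \eqref{falloff}. The difference $h-h^\sharp$ starts at some order $n>d/2$ and solves \eqref{linear} up to $O(z^{d+})$. If $n\leq d$, its leading coefficient satisfies
\begin{equation}
\begin{gathered}
(\theta+n)(\theta+d-n)w=0,\qquad\theta v=0,\qquad \theta\big(a+(n-1)f\big)=0,\\
\theta(\theta+1)(a+d\,f)=0,\qquad \theta(\theta+d)f+\theta(a+d\,f)+(2d-n)(a+nf)=0.
\end{gathered}\label{odes}
\end{equation}
The third and fourth equations give $(d+1-n)\,\theta(\theta+1)f=0$, and the last fixes the constant part of $a$. Therefore
\begin{equation}
f=f_0+\frac{f_1}\tau,\qquad a=-nf_0-\frac{(n-1)f_1}{\tau},\qquad v=v(x),\qquad w=\tau^{-n}O+\tau^{n-d}\tilde O.
\end{equation}
The components $a,f,v$ are exactly the gauge modes \eqref{gaugemodes}, and we remove them. If $n<d$ we subtract $\tau^{-n}H_n[O]+\tau^{n-d}H_n[\tilde O]$ and repeat the argument at the next order. At $n=d$ we call the two tensors $D$ and $t$. Every solution is thereby brought to the normal form
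\begin{align}
h={}&\tau^{-d/2}H_{d/2}[C]+\sum_{\Delta\in I,\;\Delta>d/2}\Big(\tau^{-\Delta}H_\Delta[O_\Delta]+\tau^{\Delta-d}H_\Delta[\tilde O_\Delta]\Big)\nonumber\\
&+z^d\Big[t+\tau^{-d}\Big(D+\tfrac12C^2+\phi\,q\Big)\Big]_{ij}e^ie^j+O(z^{d+}), \label{normal}
\end{align}
where $C,O_\Delta,\tilde O_\Delta,t,D$ are traceless tensors depending only on $x$. They are unchanged by the transformations \eqref{xi} with $n>d/2$. This is because the leading term of a gauge mode has $w=0$, while the leading term of a difference of two normal forms has only $w$.

Equation \eqref{normal} is exact in $\tau$. It supplies, near the boundary, the mode decomposition of the nonlinear metric that was sought in \cite{Hao}. The equations \eqref{odes} at $n=d/2$ also show that our choice of leading term in \eqref{falloff} excludes only gauge modes and a $\log\tau$ partner of $C$ at that order.

\subsection{Bondi Data}\label{bondi}

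For even $d$, a radiating vacuum metric in Bondi coordinates reads \cite{Bondi,Sachs,TKS}
\begin{equation}
ds^2=-We^{2\beta}du^2-2e^{2\beta}du\,dr+r^2\hat q_{ij}(dx^i-Y^idu)(dx^j-Y^jdu).
\end{equation}
Its coefficients are power series in $1/r$, smooth in $u$, with
\begin{equation}
\hat q=q+r^{-d/2}C(u,x)+\cdots,\qquad W-1,\;rY^i=O(r^{-d/2}),\qquad\beta=O(r^{-d}),
\end{equation}
and $q$ is the unit round metric. The substitution
\begin{equation}
u=\frac{\tau z}2,\qquad r=\frac\tau z\Big(1-\frac{z^2}4\Big)
\end{equation}
turns Minkowski space into \eqref{metric} with $h=0$ and $g=(1-z^2/4)^2q$. All slices end on the cut $u=0$ of null infinity.

Expand the deviation from Minkowski space, divided by $\tau^2$, in the coframe $(d\tau/\tau,e^0,e^i)$, and Taylor expand in $u$. A monomial becomes
\begin{equation}
u^kr^{-l}=2^{-k}\tau^{k-l}z^{k+l}\big(1+O(z^2)\big),\qquad l\geq d/2.
\end{equation}
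The $du\,dx^i$ and $du^2$ terms carry additional factors $z$ and $z^2$, and the $du\,dr$ term has $l\geq d$. The leading term is therefore $(z/\tau)^{d/2}C_{ij}(0,x)e^ie^j$. Through order $z^d$ all powers of $\tau$ are negative, with the single exception of the term $k=l=d/2$ in $\hat q$.

Write the unwanted components as $G_{\tau\tau}+1=\lambda$ and $G_{\tau a}=\tau\lambda_a$. They are $O(z^{d/2+1})$, so they are removed by a linearised diffeomorphism with
\begin{equation}
2\partial_\tau\xi^\tau=\lambda,\qquad \tau^2\partial_\tau\xi^a=\hat\nabla^a\xi^\tau-\tau\lambda^a.
\end{equation}
Integrating term by term, $\xi^\tau/\tau$ and $\xi^a$ contain only negative powers of $\tau$ and possibly $\tau^{-1}\log\tau$. The resulting metric obeys \eqref{falloff}. Neither this step nor the reduction to \eqref{normal} changes the $\tau$-independent part of $h$, and so
\begin{equation}
C_{ij}=C_{ij}(0,x),\qquad t_{ij}=\frac{\partial_u^{d/2}C_{ij}(0,x)}{2^{d/2}\,(d/2)!}. \label{bondimap}
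\end{equation}

For $d=2$ every smooth cut is $u=0$ in some Bondi frame, and \eqref{bondimap} says $t_{ij}=\frac12N_{ij}$. The diffeomorphisms above start at order $z^2$ and do not change $w$ at that order. Hence $D_{ij}$ is the traceless part of the $r^{-2}$ coefficient of $\hat q_{ij}$. It vanishes when null infinity is smooth. It can be nonzero if the logarithms associated with a failure of peeling are admitted \cite{CMS,BT}, and these affect only the remainder in \eqref{falloff}.

\section{The flat/CFT Dictionary}\label{dictionary}

We cut the spacetime off at $z=\epsilon$, in the coordinates of \eqref{normal}. Let $\gamma_{ij}$ be the metric and $k^i{}_j$ the outward shape operator of $z=\epsilon$ in $\hat G$, and put $b=\frac12\gamma^{-1}\theta\gamma$. The cut-off surface has metric $-d\tau^2+\tau^2\gamma$. It is ruled by geodesics, so $K_{\tau\tau}=0$ and $K^i{}_j=k^i{}_j/\tau$. The action is
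\begin{align}
S={}&\frac1{16\pi G_N}\int\sqrt{-G}\,R+\frac1{8\pi G_N}\int_{L_0}^Ld\tau\,\tau^{d-1}\int d^dx\sqrt\gamma\,\tr k\nonumber\\
&-\frac1{8\pi G_N}\Big[\tau^d\int_{z\geq\epsilon}d^{d+1}y\sqrt{\hat G}\,(1+\tr B)\Big]_{L_0}^L+S_{\rm ct}. \label{action}
\end{align}
The term on the two end slices is the Gibbons--Hawking term together with the tension $d/\tau$ used in \cite{OTTW}. We impose no boundary condition there. Following \cite{Hao}, variations supported on the end slices are assigned to the initial and final data, and the stress tensor is read off from the rest of the on-shell variation \cite{BY}:
\begin{equation}
\delta S\big|_{z=\epsilon}=-\frac1{16\pi G_N}\int d\tau\,\tau^{d-1}\int d^dx\sqrt\gamma\,\tr\big(\Pi\,\gamma^{-1}\delta\gamma\big),\qquad \Pi=k-\tr k+\Pi_{\rm ct}.
\end{equation}
The dictionary $Z_{\rm CFT}=e^{iS}$, with $\delta\gamma=\epsilon^{-2}\delta q$, then defines
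\begin{equation}
\langle T^i{}_j\rangle=-\frac i{8\pi G_N}\lim_{\epsilon\to0}\,\epsilon^{-d}\int_{L_0}^Ld\tau\,\tau^{d-1}\,\Pi^i{}_j. \label{defT}
\end{equation}

\subsection{Hard Sector}

We use the following results of AdS/CFT at unit radius \cite{HS,BK,dHSS}. There is a local counterterm
\begin{equation}
S^{\rm AdS}_{\rm ct}[\gamma]=-\frac1{8\pi G_N}\int d^dx\sqrt\gamma\,(d-1+\cdots),
\end{equation}
where the dots are curvature terms with at most $d$ derivatives, those with exactly $d$ being multiplied by $\log\epsilon$. It makes the action $S^{\rm AdS}[\hat G^0]$, by which we mean minus the Euclidean action, finite. Let $\Pi^{\rm AdS}$ be $k-\tr k$ plus the contribution of this counterterm. On $\hat G^0$,
\begin{equation}
\Pi^{\rm AdS}=-8\pi G_N\,\epsilon^d\,T^{\rm AdS}+O(\epsilon^{d+}),\qquad T^{\rm AdS}_{ij}=\frac d{16\pi G_N}\big(g^{(d)}_{ij}+X_{ij}[q]\big), \label{ads}
\end{equation}
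with $X_{ij}$ local in $q$. The tensor $T^{\rm AdS}$ is conserved. Its trace $\mathcal A[q]$ is local, vanishes for odd $d$, and gives the Weyl variation of $S^{\rm AdS}$. For $d=2$, $X_{ij}=\frac12R\,q_{ij}$ and $\mathcal A=R/32\pi G_N$.

\subsection{Radiative Sector}

When $C\neq0$ the AdS counterterms leave a divergence $\epsilon^{-d/2}C$ in \eqref{defT}. We cancel it with terms quadratic in $b$, which leave the hard sector untouched:
\begin{align}
S_{\rm ct}=\int_{L_0}^Ld\tau\,\tau^{d-1}\Big\{S^{\rm AdS}_{\rm ct}[\gamma]&-\frac1{8\pi G_N}\int d^dx\sqrt\gamma\;\frac{\tr b^2-(\tr b)^2}d\nonumber\\
&+\frac1{8\pi G_N}\sum_{\Delta\in I}\frac1{\mu_\Delta}\int d^dx\sqrt\gamma\,\tr\big(b_\Delta\Lambda_\Delta b_\Delta\big)\Big\}. \label{ct}
\end{align}
In the last line $b_\Delta$ is the symmetric part of $p_\Delta b$, where
\begin{equation}
p_\Delta=\prod_{\Delta'\in I,\;\Delta'\neq\Delta}\frac{\theta(\theta+d)+\mu_{\Delta'}}{\mu_{\Delta'}-\mu_\Delta}
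\end{equation}
equals one on the modes of dimension $\Delta$ and annihilates the other modes $H_{\Delta'}$. The $\Lambda_\Delta$ are self-adjoint differential operators built from $\gamma$, specified below. Thus \eqref{ct} is local on the cut-off surface and is the same functional for all solutions.

Let $\eta=\gamma^{-1}\delta\gamma$, so that $\delta b=\frac12\theta\eta+[b,\eta]$. The adjoint of $\theta$ for the measure $\tau^{d-1}d\tau$ is $-(\theta+d)$. The second term of \eqref{ct} therefore contributes
\begin{equation}
\Pi_{\rm kin}=-\frac2d\,(\theta+d+\tr b)(b-\tr b)+\frac{\tr b^2-(\tr b)^2}d. \label{kin}
\end{equation}
On a mode of dimension $\Delta$, let $\psi=\gamma^{-1}\delta\gamma$ be the induced perturbation of the background. In appendix \ref{Lambda} we construct $\Lambda_\Delta$ so that, to linear order,
\begin{equation}
\delta(\Pi^{\rm AdS}+\Pi_{\rm kin})=\Lambda_\Delta\psi+O(\epsilon^{d+}),\qquad \Lambda_\Delta=\frac{\Delta(d-2\Delta)}{2d}\,{\rm TF}+\cdots. \label{Lprop}
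\end{equation}
Here TF takes the traceless part, and the dots have between $2$ and $d-\Delta$ derivatives. They are absent for $d\leq3$.

In the variation of the last line of \eqref{ct}, every term nonlinear in $b$ is $O(\epsilon^{d+})$. For $\Delta>d/2$ this is because $b_\Delta=O(\epsilon^\Delta)$. For $\Delta=d/2$ it is because each term of $\Lambda_{d/2}$ contains derivatives. What remains is
\begin{equation}
\Pi_\Lambda=\sum_{\Delta\in I}\frac2{\mu_\Delta}\Lambda_\Delta\,p_\Delta^2\,(\theta+d)\,b+O(\epsilon^{d+}).
\end{equation}

We now evaluate $\Pi=\Pi^{\rm AdS}+\Pi_{\rm kin}+\Pi_\Lambda$ on \eqref{normal}. Through order $\epsilon^d$ it is the sum of the background value \eqref{ads} and three contributions.

\emph{Terms linear in the modes $H_\Delta$.} On such a mode $(\theta+d)b=-\frac12\mu_\Delta\psi$, so $\Pi_\Lambda=-\Lambda_\Delta\psi$. By \eqref{Lprop} the total vanishes.

\emph{The term $t$.} It does not depend on $\tau$ and is traceless, so it enters only through $k$. It gives $-\frac d2\epsilon^d\,t$.

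\emph{The term $D$ and the terms quadratic in $C$.} These are proportional to $\tau^{-d}$, which $\theta+d$ annihilates, so $\Pi_\Lambda$ does not contribute. They contain no $x$-derivatives and can be evaluated on the plane wave \eqref{wave}. There $k=1+b$, and so $\Pi^{\rm AdS}=b-\tr b$. Using $\tr b=O(\epsilon^d)$ and \eqref{waveb}, we find up to $O(\epsilon^{d+})$
\begin{align}
\Pi&=-\frac2d\Big(\theta+\frac d2\Big)(b-\tr b)+\frac1d\tr b^2\nonumber\\
&=V^{-d}\Big[-\frac d2D+\frac{d(d-1)}2\,\phi+\frac d{16}\tr C^2\Big]=-\frac d2\,V^{-d}D. \label{cancel}
\end{align}
The last step is the Einstein equation \eqref{phi}.

Adding these contributions gives
\begin{equation}
\Pi=-\epsilon^d\Big[8\pi G_N\,T^{\rm AdS}+\frac d2\,t+\frac d2\,\tau^{-d}D\Big]+O(\epsilon^{d+}),
\end{equation}
uniformly in $\tau$. The limit \eqref{defT} therefore exists, and the $\tau$ integral gives \eqref{main}.

The cancellation in \eqref{cancel} involves no adjustable constant. If $1/d$ in \eqref{ct} is replaced by $\kappa$, the leading term of $\Pi$ is $(1-d\,\kappa)\,b$, so finiteness already fixes $\kappa$.

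\subsection{Ward Identities}

Since $t$ and $D$ are traceless, the trace of \eqref{main} is \eqref{anomaly}. For $d=2$ it reads $\langle T^i{}_i\rangle=cR/24\pi$, with $c$ as in \eqref{main2}. For $d=4$ the AdS values $a=c=\pi/8G_N$ become
\begin{equation}
a=c=\frac{i\pi(L^4-L_0^4)}{32G_N}.
\end{equation}
The value of $a$ agrees with the empty-space calculation of \cite{OTTW}.

The definition \eqref{defT} sets aside the end slices, so we now confirm the anomaly using the whole action \eqref{action}. Only a neighbourhood of $z=0$ matters, and we hold the interior fixed. The bulk term vanishes on shell. From \eqref{normal} we have $\sqrt{\hat G}=\sqrt{\hat G^0}\,[1+\frac d2\phi\,(z/\tau)^d+O(z^{d+})]$, and hence
\begin{equation}
\tau^d\sqrt{\hat G}\,(1+\tr B)=\tau^d(1+\theta)\sqrt{\hat G}=\sqrt{\hat G^0}\Big[\tau^d+\frac d{16}z^d\tr C^2+O(z^{d+})\Big]. \label{ends}
\end{equation}
The first term gives $(L^d-L_0^d)/d$ times the AdS bulk action $-d\,{\rm Vol}/8\pi G_N$. The second would give a logarithmic divergence, but it is independent of $\tau$ and cancels between the two ends. The remainder is integrable.

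On the cut-off surface we use the standard variational identity
\begin{equation}
2\,\delta\!\int\!\sqrt\gamma\,\tr k=-\int\!\sqrt\gamma\,\Big(\tr[(k-\tr k)\psi]+\nu^a(\dv H-\hat\nabla\tr H)_a\Big),
\end{equation}
where $H=\delta\hat G$ and $\nu$ is the outward normal. For $H=H_\Delta$ the second term tends to zero by \eqref{modes}. Adding the AdS counterterm replaces $k-\tr k$ in the first term by $\Pi^{\rm AdS}=O(\epsilon^d)$, so that term tends to zero too. Thus the modes contribute nothing at linear order. The traceless tensors $t$ and $D$ also drop out, and the last line of \eqref{ct} tends to zero. The terms quadratic in $C$ are again given by the plane wave:
\begin{equation}
\sqrt\gamma\Big(\tr k-(d-1)-\frac{\tr b^2}d\Big)=\epsilon^{-d}+\tau^{-d}\Big[\frac{d(1-d)}2\,\phi-\frac d{16}\tr C^2\Big]+o(1).
\end{equation}
The bracket vanishes by \eqref{phi}. We conclude that
\begin{equation}
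\lim_{\epsilon\to0}S=\frac{L^d-L_0^d}d\,S^{\rm AdS}[\hat G^0]+S_{\rm conv}, \label{Sren}
\end{equation}
where $S_{\rm conv}$ is an absolutely convergent integral over the end slices.

A change of frame $q\to e^{2\varphi}q$ is implemented by the $\tau$-independent diffeomorphism that restores the form \eqref{FG}, with $z\to e^\varphi z\,(1+O(z^2))$ and $x\to x+O(z^2)$ \cite{dHSS}. It preserves the normal form \eqref{normal}, because the $H_\Delta$ are characterised covariantly by \eqref{modes} and the explicit $z^d$ terms transform homogeneously. It does not change $S_{\rm conv}$. The Weyl variation of $iS$ is therefore \eqref{anomaly}. For $d=2$ this integrates to the Polyakov formula
\begin{equation}
Z[e^{2\varphi}q]=Z[q]\,\exp\Big[\frac c{24\pi}\int d^2x\sqrt q\,\big(|\nabla\varphi|^2+R\varphi\big)\Big]
\end{equation}
for every solution in our class.

Radiation appears instead in the divergence of \eqref{main},
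\begin{equation}
\nabla^j\langle T_{ij}\rangle=\frac i{16\pi G_N}\Big[(L^d-L_0^d)\,\nabla^jt_{ij}+d\,\log\frac L{L_0}\;\nabla^jD_{ij}\Big].
\end{equation}
For $d=2$ and smooth null infinity, section \ref{bondi} gives $g^{(2)}=-\frac12q$, $t=\frac12N$ and $D=0$. Inserting these in \eqref{main} yields \eqref{main2}, in which we may let $L_0\to0$, and
\begin{equation}
\nabla^j\langle T_{ij}\rangle=\frac c{24\pi}\nabla^jN_{ij}.
\end{equation}
A traceless tensor harmonic on $S^2$ has $\ell\geq2$ and obeys $\int|\nabla^jN_{ij}|^2=\frac12(\ell-1)(\ell+2)\int|N|^2$. The mass loss formula \cite{Bondi,Sachs} then gives
\begin{equation}
-\frac{dM_{\rm Bondi}}{du}=\frac1{32\pi G_N}\int_{S^2}N_{ij}N^{ij}\;\leq\;\frac{9\pi}{G_N|c|^2}\int_{S^2}\big|\nabla^j\langle T_{ij}\rangle\big|^2,
\end{equation}
with equality for quadrupole radiation. In particular the stress tensor is conserved if and only if the news vanishes on the cut.

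\subsection{Soft Sector}

Finally we compare with \cite{Hao}, setting $d=2$. Now $I=\{1\}$ and $\Lambda_1=0$. Apart from the topological $\log\epsilon$ term, the counterterm is simply
\begin{equation}
S_{\rm ct}=-\frac1{8\pi G_N}\int d\tau\,\tau\int d^2x\sqrt\gamma\,(1-\det b). \label{ct2}
\end{equation}
In this dimension the stress tensor can be computed without first passing to normal form. By \eqref{dk} and \eqref{kin}, the components $a,f,v$ at order $z^2$ contribute
\begin{equation}
\delta\Pi=\frac{\epsilon^2}2\big[a+2f+\theta(\theta+2)f\big]. \label{gaugePi}
\end{equation}
This vanishes on all the gauge modes \eqref{gaugemodes} with $n=2$.

The ansatz of \cite{Hao} contains only integer powers of $1/\rho=z^2$, which sets $C=0$. It also has $h\to0$ as $\tau\to\infty$, which sets $t=0$. Its first-order term is
\begin{equation}
h=\frac1\tau\Big(\frac m{\rho^2}d\rho^2+\rho\,\sigma_{ij}dx^idx^j+A_i\,d\rho\,dx^i\Big),
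\end{equation}
and the solution found there has $m=M+m^{(2)}/\rho+\cdots$, $\sigma=4Mq+O(1/\rho)$ and $A_i=O(\rho^{-2})$. The constant $M$ is absorbed by using $\tau+2M$ as the time. What is left starts at order $z^2/\tau$ with $a=4m^{(2)}/\tau$. By \eqref{odes} it is the gauge mode $\omega=-\frac23m^{(2)}z^2$, with $f=-a$. All values of $M$ and $m^{(2)}$ therefore occur in Minkowski space. So does every value of $\alpha$, which is defined in \cite{Hao} by the restriction $2m^{(2)}=(1-\alpha/4)M\tr g^{(2)}$.

The counterterm of \cite{Hao} has the factor $(4\rho^2\hat G_{\rho\rho})^{-1/2}$ in place of $1-\det b$. For $M=0$ this replaces \eqref{gaugePi} by $\delta\Pi=\epsilon^2f$, and so
\begin{equation}
\delta\langle T_{ij}\rangle=\frac{iL}{2\pi G_N}\,m^{(2)}q_{ij}.
\end{equation}
This reproduces both the subleading trace $iLm^{(2)}/\pi G_N$ and the divergence $iL\nabla_im^{(2)}/2\pi G_N$ obtained there. Neither signals radiation, and both cancel with the counterterm \eqref{ct2}.

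In the time coordinate of \cite{Hao} our central charge is
\begin{equation}
c=\frac{3i}{4G_N}\Big[(L+2M)^2-(L_0+2M)^2\Big].
\end{equation}
At $L_0=0$ this is \eqref{haoc} with $\alpha$ replaced by $4$ and no further terms. It holds for arbitrary $m^{(2)}$, and for arbitrary higher-order terms that respect \eqref{falloff} after the shift of $\tau$.

\section{Conclusion}

We have computed the flat/CFT stress tensor and Weyl anomaly of radiating vacuum spacetimes in all dimensions $d+2\geq4$, exactly in the cut-off. The central charges depend only on $G_N$ and the asymptotic radii of the two end slices. They are the same for every solution, as they must be if the solutions are states of one boundary theory. The radiation is recorded in the traceless part of the stress tensor. In four dimensions the stress tensors on the cuts $u={\rm const}$ determine the news on all of null infinity. The first moment in $u$ of their traceless part is proportional to the subleading soft graviton, from which the stress tensor of \cite{KMRS} is built.

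These results are classical, and they assume the fall-off \eqref{falloff}. For $d>2$ a general supertranslated cut gives slower fall-off. Terms of higher degree in $h$ then reach order $z^d$, and our argument does not decide whether they add to the anomaly. We have also not treated slicings whose boundary conformal structure changes with $\tau$.

\appendix
\section{Leading Radial Order}\label{leading}

At leading order in $z$ we may take $q$ flat and all coefficients independent of $x$. In the frame $e_0=z\partial_z$, $e_i=z\partial_i$, the nonzero covariant derivatives are $\hat\nabla_ie_j=\delta_{ij}e_0$ and $\hat\nabla_ie_0=-e_i$. These give the divergences in \eqref{indicial}. For $\omega=z^n$ they give $\hat\nabla\hat\nabla\omega=z^n(n^2e^0e^0-n\,\delta_{ij}e^ie^j)$, which was used in \eqref{gaugemodes}.

An $x$-independent $v_i$ is removed by a $z$-dependent shift of $x^i$, and affects neither $k$ nor $\mathcal E_{ij}$. For the remaining metric $N^2dz^2/z^2+\gamma_{ij}(z)dx^idx^j$ the outward normal is $\nu=-N^{-1}z\partial_z$, and
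\begin{equation}
k=\tfrac12\gamma^{-1}\nu(\gamma),\qquad R^i{}_j=-\nu(k^i{}_j)-(\tr k)\,k^i{}_j.
\end{equation}
Setting $N^2=1+z^na$ and $\gamma=z^{-2}[1+z^n(f+w)]$ gives
\begin{equation}
\delta k=-\frac{z^n}2\,(a+nf+nw),\qquad \mathcal E^i{}_j=(n-d)\,\delta k^i{}_j-(\tr\delta k)\,\delta^i_j, \label{dk}
\end{equation}
which is the last formula in \eqref{indicial}.

\section{Counterterms}\label{Lambda}

Here we construct the operators in \eqref{Lprop}. Fix $\Delta\in I$ and consider the mode $H_\Delta[O]$, suppressing its factor $\tau^{-\Delta}$ or $\tau^{\Delta-d}$. For either factor, $\delta\Pi_{\rm kin}=\mu_\Delta(\psi-\tr\psi)/d$. With $\hat O=\epsilon^\Delta q^{-1}O$ we can write, up to $O(\epsilon^{d+})$,
\begin{equation}
\psi=\mathsf P\hat O,\qquad \delta(\Pi^{\rm AdS}+\Pi_{\rm kin})=\mathsf Q\hat O.
\end{equation}
The operators $\mathsf P$ and $\mathsf Q$ are sums over $j\leq d-\Delta$ of $\epsilon^j$ times covariant operators with $j$ derivatives, where a curvature counts as two. Only even $j$ occur, since all indices are contracted with the metric. To this order \eqref{FG} is local and can be inverted, so $\mathsf P$ and $\mathsf Q$ can be written in terms of $\gamma$ with no explicit $\epsilon$. By \eqref{dk}, their terms without derivatives are
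\begin{equation}
\mathsf P_0=1,\qquad \mathsf Q_0=-\frac\Delta2+\frac{\mu_\Delta}d=\frac{\Delta(d-2\Delta)}{2d}. \label{PQ0}
\end{equation}
A counterterm can cancel $\mathsf Q\hat O$ only if an integrability condition holds, namely
\begin{equation}
\mathsf P^*\mathsf Q=\mathsf Q^*\mathsf P\qquad\text{through $d-\Delta$ derivatives}. \label{integrable}
\end{equation}

To prove this, take two modes $H_1,H_2$ of dimension $\Delta$ and define
\begin{equation}
\Omega(\epsilon)=\int_{z=\epsilon}d^dx\,\big(\delta_1\pi^{ij}\delta_2\gamma_{ij}-\delta_2\pi^{ij}\delta_1\gamma_{ij}\big),\qquad \pi^{ij}=\sqrt\gamma\,(k^{ij}-\gamma^{ij}\tr k).
\end{equation}
The second variation of the $(d+1)$-dimensional Einstein action on $\epsilon'\leq z\leq\epsilon$, with its cosmological and Gibbons--Hawking terms, is symmetric. This gives
\begin{equation}
\Omega(\epsilon)-\Omega(\epsilon')=\pm\int\sqrt{\hat G^0}\,\big(H_1\cdot\mathcal G(H_2)-H_2\cdot\mathcal G(H_1)\big),\qquad \mathcal G=\mathcal E-\tfrac12\hat G^0\tr\mathcal E.
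\end{equation}
By \eqref{modes}, $\mathcal G(H)=\frac12\mu_\Delta H+O(z^{d+})$, so the right side is $O(\epsilon^{\Delta+})$. Each term of $\Omega(\epsilon')$ is $O(\epsilon'^{\,2\Delta-d})$ with $2\Delta\geq d$. Their leading parts are proportional to $\tr(O_1O_2)$ and cancel, so $\Omega(\epsilon')\to0$ as $\epsilon'\to0$. Hence $\Omega(\epsilon)=O(\epsilon^{\Delta+})$.

Adding the AdS counterterms to $\pi^{ij}$ does not change $\Omega$, since their second variation is symmetric. The background value of $\Pi^{\rm AdS}$ is $O(\epsilon^d)$, so varying $\sqrt\gamma$ and the index positions then contributes only $O(\epsilon^{2\Delta})$. Finally, $\delta\Pi_{\rm kin}$ is a symmetric algebraic operator on $\psi$. Therefore
\begin{equation}
\int d^dx\sqrt\gamma\,\tr\big[\hat O_2\,(\mathsf P^*\mathsf Q-\mathsf Q^*\mathsf P)\,\hat O_1\big]=O(\epsilon^{\Delta+})
\end{equation}
for all traceless $O_1,O_2$. A term with $j$ derivatives contributes at order $\epsilon^{2\Delta-d+j}$. All terms with $j\leq d-\Delta$ must therefore vanish, which is \eqref{integrable}.

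Since $\mathsf P_0=1$, the operator $\mathsf E=({\rm TF}\,\mathsf P)^{-1}{\rm TF}$ exists as a derivative expansion and obeys $\mathsf E\mathsf P=1$. Define
\begin{equation}
\Lambda_\Delta=\mathsf Q\mathsf E+\mathsf E^*\mathsf Q^*-\tfrac12\,\mathsf E^*(\mathsf P^*\mathsf Q+\mathsf Q^*\mathsf P)\,\mathsf E,
\end{equation}
truncated at $d-\Delta$ derivatives. It is self-adjoint, and to this order
\begin{equation}
\Lambda_\Delta\mathsf P=\mathsf Q+\tfrac12\,\mathsf E^*(\mathsf Q^*\mathsf P-\mathsf P^*\mathsf Q)=\mathsf Q.
\end{equation}
Together with \eqref{PQ0}, this proves \eqref{Lprop}.

\end{document}
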